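\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}

\title{Bounding the class number of a pseudo-Anosov by counting prongs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the fundamental group of a closed orientable surface of genus $g\geq 2$. Dahmani and Mj showed that the automorphisms of $G$ that are conjugate, in the abstract commensurator, to a given pseudo-Anosov automorphism form at most $((168(g-1))!)^{2g}$ conjugacy classes of $\Aut(G)$. We give a short proof, which yields the bound with $24$ in place of $168$. It uses neither $3$-manifolds nor orbifolds, and rests on the fact that the symmetries of the invariant foliations in the universal cover permute the prongs freely.
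\end{abstract}

\maketitle

\section{Introduction: class numbers of automorphisms}

Let $G$ be a group. The isomorphisms between finite index subgroups of $G$, identified whenever they coincide on some finite index subgroup, form a group $\Comm(G)$, the \emph{abstract commensurator}. Two automorphisms of $G$ are \emph{commensurably conjugate} if they become conjugate in $\Comm(G)$. The automorphisms commensurably conjugate to a given $\phi$ split into conjugacy classes of $\Aut(G)$. Following Dahmani and Mj \cite{DM}, we call the number of these classes the \emph{class number} of $\phi$.

The name comes from $G=\mathbb{Z}^n$, where one compares conjugacy in $\GL_n(\mathbb{Z})$ and in $\GL_n(\mathbb{Q})$. For a matrix with irreducible characteristic polynomial $\chi$, the class number counts the ideal classes of $\mathbb{Z}[t]/(\chi)$, by the Latimer--MacDuffee theorem \cite{LMD}. These numbers are unbounded already for $n=2$; see the appendix of \cite{DM}.

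Surfaces of higher genus behave differently. Throughout, $\Sigma$ is a closed orientable surface of genus $g\geq 2$, and $G=\pi_1(\Sigma)$.

\begin{defn}
An automorphism of $G$ is \emph{pseudo-Anosov} if its outer class is represented by a pseudo-Anosov homeomorphism of $\Sigma$, which may reverse the orientation.
\end{defn}

The main theorem of \cite{DM} (Theorem 1.2 there) bounds the class number of such an automorphism by $((168(g-1))!)^{2g}$. We prove it in a slightly stronger form.

\begin{thm}\label{theo;main}
The class number of every pseudo-Anosov automorphism of $G$ is finite, and is at most $((24(g-1))!)^{2g}$.
\end{thm}

The plan of the proof is that of \cite{DM}: realize each conjugacy class by a copy of $G$ of bounded index in a single group, then count subgroups. In \cite{DM} this group is built in $\PSL_2(\mathbb{C})$, from the hyperbolization of mapping tori, Mostow rigidity, the discreteness theorem for commensurators of \cite{LLR}, and either tameness or Stallings' fibration theorem. It is then recognized as a $2$-orbifold group by Nielsen realization. The index is bounded by means of the least area of a hyperbolic orbifold, and the rank by means of orbifold presentations.

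We take instead the group $F$ of symmetries of the two invariant measured foliations in the universal cover of $\Sigma$. This group acts freely on the prongs at the singular points, and a foliation in genus $g$ has at most $12(g-1)$ prongs. The index bound follows at once, and it gives the rank bound in one more line. There is no need to prove first that $F$ is discrete, or to identify its quotient. The results we quote are four textbook facts about surfaces, stated in Section~\ref{sec;surfaces}.

Studying commensurability through the invariant foliations is an idea of Calegari, Sun and Wang \cite[Theorem 3.1]{CSW}. They show that the singular Sol metric on the universal cover of the mapping torus has a discrete isometry group, and obtain a minimal orbifold in each fibered commensurability class. Masai extended this to the cusped case \cite{Ma1}, and gave a two-dimensional proof with quadratic differentials \cite{Ma2}. Our Proposition~\ref{prop;extension} is a form of the rigidity used in these papers. They do not consider class numbers, and substituting their theorem into \cite{DM} would still leave the orbifold estimates to be made. Counting prongs is also a known way of bounding the symmetries of a pseudo-Anosov map on a closed surface; see \cite{McC,Ch} on centralizers. Our contribution is to make this count in the universal cover, where it replaces both the discreteness argument and the orbifold estimates.

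\medskip

\paragraph{\bf Summary of the paper.} Section~\ref{sec;algebra} contains two elementary lemmas on commensurations. In Section~\ref{sec;surfaces} we define $F$, count its subgroups, and prove Theorem~\ref{theo;main}.

\section{Commensurations and their extensions}\label{sec;algebra}

We first choose convenient conjugators in $\Comm(G)$, and then give a criterion for conjugacy in $\Aut(G)$. The two lemmas are variants of \cite[Lemmas 2.1 and 3.3]{DM}, and we prove them in full.

\begin{lemma}\label{lem;alpha}
Let $\psi\in\Aut(G)$ be commensurably conjugate to $\phi\in\Aut(G)$. There is an isomorphism $\alpha\colon H\to H'$ between finite index subgroups of $G$ such that
\[
\psi(H)=H,\qquad \phi(H')=H',\qquad \alpha\psi=\phi\alpha \ \text{ on } H.
\]
\end{lemma}

\begin{proof}
Represent a conjugator by $\alpha$, so that $\alpha\psi$ and $\phi\alpha$ are defined and equal on a subgroup $T$ of finite index. The finitely generated group $G$ has finitely many subgroups of index $[G:T]$. Their intersection $H$ is characteristic, has finite index, and lies in $T$. Put $H'=\alpha(H)$. Then $\phi(H')=\alpha\psi(H)=H'$.
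\end{proof}

We call such an $\alpha$ a \emph{commensuration from $\psi$ to $\phi$}.

\begin{lemma}\label{lem;same_image}
Let $F$ be a group containing $G$. For $i=1,2$, let $\alpha_i\colon H_i\to H_i'$ be a commensuration from $\psi_i$ to $\phi$, and let $\rho_i\colon G\to F$ be an injective homomorphism extending $\alpha_i$. If $\rho_1(G)=\rho_2(G)$, then $\psi_1$ and $\psi_2$ are conjugate in $\Aut(G)$.
\end{lemma}

\begin{proof}
The automorphism $\theta=\rho_2^{-1}\rho_1$ of $G$ equals $\alpha_2^{-1}\alpha_1$ on the $\psi_1$-invariant finite index subgroup $L=\alpha_1^{-1}(H_1'\cap H_2')$. So on $L$ we have
\[
\theta\psi_1=\alpha_2^{-1}\phi\alpha_1=\psi_2\theta .
\]
Every element of $G$ has a positive power in $L$, and roots are unique in the surface group $G$. Hence $\theta\psi_1=\psi_2\theta$ on $G$.
\end{proof}

\section{Surface groups and the prongs of a foliation}\label{sec;surfaces}

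After recalling the standard facts that we need, we define $F$. Proposition~\ref{prop;extension} supplies the extensions required by Lemma~\ref{lem;same_image}. Lemma~\ref{lem;free} and its two corollaries bound the number of their images.

View $G$ as the deck group of the universal cover $X\to\Sigma$, and write $\Sigma_H=X/H$ for $H\leq G$ of finite index. A homeomorphism $\Sigma_H\to\Sigma_{H'}$ \emph{induces} an isomorphism $\alpha\colon H\to H'$ if it has a lift $h\colon X\to X$ with $h\gamma h^{-1}=\alpha(\gamma)$ for all $\gamma\in H$. This property is invariant under isotopy.

A pseudo-Anosov homeomorphism preserves two transverse foliations, called stable and unstable, and scales their transverse measures by reciprocal factors different from $1$. Each singular point has at least three prongs. A lift of such a map to a finite cover is pseudo-Anosov for the lifted measured foliations. We use the following facts about closed orientable surfaces of genus at least $2$.

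\begin{enumerate}[(A)]
\item \emph{Dehn--Nielsen--Baer} \cite[Theorem 8.1]{FM}. Every isomorphism $H\to H'$ between finite index subgroups of $G$ is induced by a homeomorphism $\Sigma_H\to\Sigma_{H'}$, unique up to isotopy.

\item \emph{Nielsen--Thurston} \cite[Theorem 13.2]{FM}. An orientation preserving homeomorphism is isotopic to a pseudo-Anosov one if and only if none of its positive powers fixes the isotopy class of an essential simple closed curve.

\item \emph{Uniqueness of pseudo-Anosov representatives} \cite[Theorems 12.5 and 12.1]{FLP}. Two isotopic orientation preserving pseudo-Anosov homeomorphisms are conjugate by a homeomorphism isotopic to the identity. The conjugacy matches the stable foliations and matches the unstable foliations, as these are determined by the dynamics. It multiplies each transverse measure by a constant, as these measures are unique up to scale.

\item \emph{Euler--Poincar\'e} \cite[Proposition 11.4]{FM}. If the singular points of a foliation of a surface of genus $g$ have $p_1,\dots,p_m$ prongs, then $\sum_i(p_i-2)=4g-4$.
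\end{enumerate}

Fix a pseudo-Anosov automorphism $\phi$ of $G$. Its square is induced by an orientation preserving pseudo-Anosov homeomorphism $f$ of $\Sigma$. Let $\calF^s,\calF^u$ be the lifts to $X$ of the measured foliations of $f$.

\begin{defn}
Let $F$ be the group of orientation preserving homeomorphisms of $X$ that preserve each of $\calF^s$ and $\calF^u$, together with its transverse measure.
\end{defn}

Note that $F$ contains $G$.

\begin{prop}\label{prop;extension}
Let $\alpha\colon H\to H'$ be a commensuration from $\psi\in\Aut(G)$ to $\phi$. There is a homeomorphism $h$ of $X$ such that $hGh^{-1}\leq F$ and $h\gamma h^{-1}=\alpha(\gamma)$ for all $\gamma\in H$.
\end{prop}

\begin{proof}
By (A), choose a homeomorphism $u\colon\Sigma_H\to\Sigma_{H'}$ inducing $\alpha$, and an orientation preserving homeomorphism $k$ of $\Sigma$ inducing $\psi^2$. Since $\psi(H)=H$ and $\phi(H')=H'$, the maps $k$ and $f$ lift to homeomorphisms $k'$ of $\Sigma_H$ and $f'$ of $\Sigma_{H'}$, inducing $\psi^2|_H$ and $\phi^2|_{H'}$. Both $uk'u^{-1}$ and $f'$ induce $\phi^2|_{H'}$, so they are isotopic.

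Suppose that a positive power of $k$ fixed the isotopy class of an essential simple closed curve. The same power of $k'$ would permute the isotopy classes of the components of its preimage in $\Sigma_H$, and a further power would fix one of them. This contradicts (B), because $uk'u^{-1}$ is isotopic to the pseudo-Anosov map $f'$. By (B) again, we may therefore choose $k$ to be pseudo-Anosov. Let $\calG^s,\calG^u$ be the lifts to $X$ of its measured foliations.

Now $uk'u^{-1}$ and $f'$ are isotopic pseudo-Anosov maps. By (C), after an isotopy of $u$, this map carries the measured foliations of $k'$ to constant multiples of those of $f'$. Let $h$ be the lift of $u$ with $h\gamma h^{-1}=\alpha(\gamma)$ for $\gamma\in H$. It carries $\calG^s,\calG^u$ to constant multiples of $\calF^s,\calF^u$. As $k$ is defined on $\Sigma$, the \emph{whole} group $G$ preserves the measured foliations $\calG^s$ and $\calG^u$. It also preserves the orientation. Hence $hGh^{-1}\leq F$.
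\end{proof}

A \emph{prong} of $\calF^u$ is a germ of half-leaf issuing from a singular point. The group $F$ permutes the set $P$ of these prongs.

\begin{lemma}\label{lem;free}
The action of $F$ on $P$ is free.
\end{lemma}

\begin{proof}
Away from the singular points, the two transverse measures provide oriented charts in $\mathbb{R}^2$, in which every element of $F$ has the form $z\mapsto\pm z+c$. Suppose that $a\in F$ fixes a prong. It preserves the length measured along the prong from the singular point, so it fixes an initial arc pointwise. A map $z\mapsto\pm z+c$ with two fixed points is the identity, so $a$ is the identity near some regular point. By the same local form, the regular points near which $a$ is the identity form an open and closed subset of the set of all regular points. The latter is connected and dense in $X$, so $a=1$.
\end{proof}

Set $n=12(g-1)$.

\begin{coro}\label{coro;index}
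If $h$ is a homeomorphism of $X$ and $K=hGh^{-1}$ lies in $F$, then $[F:K]\leq n$. In particular, $[F:G]\leq n$.
\end{coro}

\begin{proof}
The group $K$ is the deck group of the covering $X\to X/K$, and $X/K$ is homeomorphic to $\Sigma$. The foliation $\calF^u$ descends to $X/K$, where its singular points have $p_1,\dots,p_m\geq3$ prongs, say. By (D) we have $m\geq 1$, and
\[
|P/K|=\sum_i p_i\leq 3\sum_i(p_i-2)=n .
\]
By Lemma~\ref{lem;free}, the $F$-orbit of any one prong splits into exactly $[F:K]$ orbits of $K$.
\end{proof}

\begin{coro}\label{coro;count}
The group $F$ has at most $(n!)^{4g}$ subgroups of index at most $n$.
\end{coro}

\begin{proof}
Start with $2g$ generators of $G$. Adjoining a new element to a subgroup at least halves its index, and $[F:G]\leq n\leq 2^{2g}$, so $4g$ elements suffice to generate $F$. Hence $F$ has at most $(n!)^{4g}$ actions on $\{1,\dots,n\}$. Every subgroup of index at most $n$ is the stabilizer of $1$ in such an action: take the action on its cosets, and add fixed points.
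\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo;main}]
Choose a representative $\psi$ of each conjugacy class of $\Aut(G)$ that is commensurably conjugate to $\phi$. By Lemma~\ref{lem;alpha} and Proposition~\ref{prop;extension}, some commensuration from $\psi$ to $\phi$ extends to an embedding $\rho_\psi\colon G\to F$ of the form $\gamma\mapsto h\gamma h^{-1}$. The subgroups $\rho_\psi(G)$ are pairwise distinct by Lemma~\ref{lem;same_image}, and have index at most $n$ by Corollary~\ref{coro;index}. By Corollary~\ref{coro;count}, their number is at most
\[
(n!)^{4g}\leq((2n)!)^{2g}=((24(g-1))!)^{2g}. \qedhere
\]
\end{proof}

\begin{remark}
The proof shows where the torus differs. The foliations of an Anosov map have no singular points, so there are no prongs to count, and the corresponding group $F$ contains all the translations of the plane.
\end{remark}

\end{document}
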